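\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\let\leq\leqslant
\let\geq\geqslant

\title{\textbf{An explicit decaying potential for which every nonzero Schwartz solution of the cubic Nonlinear Harmonic Oscillator on $\R^2$ is weakly turbulent}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Chabert: the cubic Nonlinear Harmonic Oscillator on $\R^2$, perturbed by a suitable smooth real potential which vanishes as $t\to\infty$, has a smooth solution whose energy norm grows like $(\log t)^{1/2}$. Our potential is explicit, and the growth occurs for every nonzero Schwartz initial datum. The potential pushes the center of mass, whose motion is not affected by the nonlinearity, at its resonant frequency. The energy identity gives the upper bound and Ehrenfest's identity gives the lower bound.
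\end{abstract}

\section{Introduction}

\subsection{\textit{Setting of the problem and main result}}

Let $H:=-\Delta+|x|^2$ on $\R^2$. For $r\geq0$, let $H_x^r$ be the domain of $H^{r/2}$ in $L^2(\R^2;\C)$, with norm $\|f\|_{H_x^r}:=\|H^{r/2}f\|_{L^2}$. We study
\begin{equation}\label{eq}
 i\partial_t u=Hu+|u|^2u+V(t,x)u ,
\end{equation}
where $V$ is real. If $V=0$, conservation of energy keeps the $H^1_x$ norm bounded. Chabert \cite[Theorem 1.1]{Cha24} showed that this can be destroyed by a potential which tends to zero in a very strong sense.

\begin{theorem}[Chabert]\label{main}
One can find $t_0>0$, $V\in\mathcal C^\infty((t_0,+\infty)\times\R^2;\R)$ and a solution $u\in\mathcal C^\infty((t_0,+\infty)\times\R^2;\C)$ of \eqref{eq} such that
\begin{equation}\label{decay}
 \lim_{t\to+\infty}\|\partial_t^kV(t)\|_{H_x^r}=0\qquad\text{for all } k\in\N,\ r\geq0,
\end{equation}
and such that, for some $c,C>0$ and all large $t$,
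\begin{equation}\label{growth}
 c(\log t)^{1/2}\leq\|u(t)\|_{H_x^1}\leq C(\log t)^{1/2}.
\end{equation}
\end{theorem}

The purpose of this paper is to give an elementary proof. It yields a more precise statement.

\begin{theorem}\label{explicit}
Let $t_0=e$ and
\begin{equation}\label{V}
 V(t,x):=\frac{\sin 2t}{t\sqrt{\log t}}\;x_1\exp\left(-\frac{|x|^2}{(\log t)^2}\right),\qquad t\geq t_0 .
\end{equation}
Then \eqref{decay} holds. For every nonzero Schwartz function $u_0$, equation \eqref{eq} has a smooth solution on $[t_0,+\infty)\times\R^2$ with $u(t_0)=u_0$, and
\begin{equation}\label{sharp}
 \|u(t)\|_{H^1_x}=\|u_0\|_{L^2}\sqrt{\log t}+O(1)\qquad\text{as } t\to+\infty .
\end{equation}
\end{theorem}

This is a different example from that of \cite{Cha24}. The solution built there is radial, a property that Theorem \ref{main} does not ask for, whereas \eqref{V} is odd in $x_1$ and our solutions are not radial.

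\subsection{\textit{Earlier works}}

Whether Sobolev norms can grow along a defocusing Schr\"odinger flow with discrete spectrum is a question going back to Bourgain; see \cite{CKSTT10} for the torus. For \eqref{eq} with $V=0$, polynomial upper bounds on higher norms are proved in \cite{PTV23}. We have nothing to add on that unperturbed problem.

The first result with a potential satisfying \eqref{decay} concerns the linear oscillator and is due to Faou and Rapha\"el \cite{FR23}. They modulate a Gaussian by the pseudo-conformal symmetry, construct a resonant trajectory of the modulation equations, and correct the resulting approximate solution by integrating backward from infinity. Chabert \cite{Cha24} carried this scheme over to the cubic equation. This requires in addition a branch of solitons, a spectral analysis of the linearized operator, and higher order energies. To our knowledge it is the only earlier proof of Theorem \ref{main}. We use no result of either paper.

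The mechanism that we use is classical for perturbations which do not decay in space. In the linear oscillator, a resonant force that is constant in $x$ produces growth. Graffi and Yajima \cite{GY00} proved that the corresponding absolute continuity of the Floquet spectrum survives small perturbations of the force, by a positive commutator argument with the position operator in a rotating frame. Our lower bound follows the same observable. More recently, Liang and Zhao \cite{LZ26} obtained many prescribed growth rates for all nonzero solutions of the linear one-dimensional oscillator, with perturbations that decay in time but are quadratic in $x$. Phase space translations also drive Thomann's example \cite{Tho20}, in which the perturbation is not a multiplication operator.

Finally, it is well known that the center of mass in a harmonic trap does not feel the interaction. This is a consequence of Ehrenfest's theorem, known in physics as Kohn's theorem \cite{Koh61}; see \cite{GPV01,JB02} for the nonlinear Schr\"odinger equation, the latter with a shaken trap. What we add is the observation that the resonant force can be localized in space so as to satisfy \eqref{decay}, with an error that is controlled by the energy alone.

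\subsection{\textit{Strategy of proof}}

In the region $|x|\ll\log t$, the potential \eqref{V} exerts a nearly uniform force of amplitude $a(t)=t^{-1}(\log t)^{-1/2}$, at the frequency $2$ of the trap. The cut-off radius costs only powers of $\log t$ in the $H^r_x$ norms, and these are beaten by the factor $t^{-1}$.

The force is everywhere $O(a)$, so the square root of the energy is at most of order $\int^t a\approx\sqrt{\log t}$. This is the upper bound. It also shows that the mass lives at distance $O(\sqrt{\log t})$ from the origin, well inside the region where the force is uniform. Up to an integrable error, the center of mass therefore obeys the equation of a resonantly forced classical oscillator, and its amplitude grows like $\sqrt{\log t}$. This is the lower bound. At no point do we need to know the shape of the solution.

Section 2 recalls standard inequalities. Section 3 proves the evolution identities and, for completeness, global existence. Section 4 proves the theorems.

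\section{Preliminaries}

\subsection{\textit{Notations and function spaces}}

We write $(f,g)=\int_{\R^2}f\bar g$, $\partial_1=\partial/\partial x_1$, $e_1=(1,0)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The Schwartz space is $\Sc$ and the usual Sobolev spaces are $H^k$. We have
\[
 \|f\|_{H^1_x}^2=\|\nabla f\|_{L^2}^2+\|xf\|_{L^2}^2 .
\]
The $H^r_x$ norms increase with $r$, and $e^{-itH}$ is a strongly continuous group of isometries of each $H^r_x$.

We quote two standard facts, for $k\in\N$. The first is the equivalence of norms \cite[Lemma 2.4]{YZ04}
\begin{equation}\label{equiv}
 \|f\|_{H^k_x}\simeq\|f\|_{H^k}+\|\langle x\rangle^kf\|_{L^2},
\end{equation}
which shows that $\bigcap_kH^k_x=\Sc$. The second is Moser's product estimate
\begin{equation}\label{moser}
 \|fg\|_{H^k_x}\leq C_k\left(\|f\|_{L^\infty}\|g\|_{H^k_x}+\|g\|_{L^\infty}\|f\|_{H^k_x}\right).
\end{equation}
It is usually stated for $H^k$ \cite[Chapter 13, \S3]{Tay11}, and it extends to $H^k_x$ by \eqref{equiv}. In particular, $H^k_x$ is an algebra for $k\geq2$.

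\subsection{\textit{The Brezis--Gallou\"et inequality}}

We also recall from \cite{BG80} that
\begin{equation}\label{BG}
 \|f\|_{L^\infty}^2\leq C\left(1+\|f\|_{H^1_x}^2\right)\log\left(2+\|f\|_{H^2_x}\right).
\end{equation}
Indeed, for $N\geq2$, the Cauchy--Schwarz inequality on $\{|\xi|\leq N\}$ and on $\{|\xi|>N\}$ gives $\|\hat f\|_{L^1}\leq C\sqrt{\log N}\,\|f\|_{H^1}+CN^{-1}\|f\|_{H^2}$, and one takes $N=2+\|f\|_{H^2_x}$.

\section{Energy and center of mass}

In this section $V$ is any real potential in $\mathcal C^\infty([t_0,+\infty);\Sc)$.

\subsection{\textit{Evolution identities}}

Let $u\in\mathcal C([t_0,T);H^4_x)\cap\mathcal C^1([t_0,T);H^2_x)$ be a nonzero solution of \eqref{eq}. This regularity justifies all the computations below. Set
\[
 m:=\|u\|_{L^2},\qquad E:=\|u\|_{H^1_x}^2+\frac12\|u\|_{L^4}^4,\qquad z:=(x_1u+\partial_1u,u).
\]
The real and imaginary parts of $z$ are the first components of the center of mass and of the momentum:
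\[
 \re z=\int x_1|u|^2,\qquad \im z=\im\int\bar u\,\partial_1u .
\]
By the Cauchy--Schwarz inequality, $z$ and $E$ thus enclose the norm that we want to estimate:
\begin{equation}\label{sandwich}
 |z|\leq m\|u\|_{H^1_x}\leq m\sqrt E .
\end{equation}

\begin{lemma}[energy and Ehrenfest identities]\label{identities}
The quantity $m$ is constant, and
\begin{align}
 E'&=-2\int\nabla V\cdot\im(\bar u\nabla u),\label{dE}\\
 z'&=-2iz-i\int(\partial_1V)\,|u|^2.\label{dz}
\end{align}
Consequently
\begin{equation}\label{apriori}
 \sqrt{E(t)}\leq\sqrt{E(t_0)}+m\int_{t_0}^t\|\nabla V(s)\|_{L^\infty}\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The equation reads $\partial_tu=-iKu$, where $K:=H+|u|^2+V$ is symmetric. Since $|x|^2+|u|^2+V$ is real, we have $\partial_t|u|^2=-2\operatorname{div}\im(\bar u\nabla u)$, so $m$ is constant. Next,
\[
 E'=2\re(\partial_tu,Hu+|u|^2u)=2\re(\partial_tu,i\partial_tu-Vu)=-\int V\,\partial_t|u|^2 ,
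\]
and an integration by parts gives \eqref{dE}. Hence $|E'|\leq2m\|\nabla V\|_{L^\infty}\sqrt E$, which gives \eqref{apriori} because $E>0$.

Let $A:=x_1+\partial_1$. Then
\[
 z'=-i(AKu,u)+i(Au,Ku)=-i\big((AK-KA)u,u\big).
\]
From $[x_1,-\Delta]=2\partial_1$ and $[\partial_1,|x|^2]=2x_1$ we get
\[
 AK-KA=2A+\partial_1(|u|^2)+\partial_1V .
\]
The nonlinearity contributes $\int|u|^2\partial_1(|u|^2)=0$, and \eqref{dz} follows.
\end{proof}

\subsection{\textit{Global smooth solutions}}

The next statement is standard; see \cite{Car11} for global existence with much more general potentials. We include the argument of \cite{BG80}.

\begin{proposition}\label{global}
For every nonzero $u_0\in\Sc$, equation \eqref{eq} has a unique solution $u\in\mathcal C^\infty([t_0,+\infty);\Sc)$ with $u(t_0)=u_0$.
\end{proposition}

\begin{proof}
Fix an integer $k\geq4$. Since $H^k_x$ is an algebra, the contraction principle gives a unique maximal solution $u\in\mathcal C([t_0,T);H^k_x)$ of
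\[
 u(t)=e^{-i(t-t_0)H}u_0-i\int_{t_0}^te^{-i(t-s)H}\big((|u|^2+V)u\big)(s)\,ds ,
\]
whose $H^k_x$ norm is unbounded if $T<+\infty$. It belongs to $\mathcal C^1([t_0,T);H^{k-2}_x)$ and solves \eqref{eq}, so Lemma \ref{identities} applies.

Suppose that $T<+\infty$. By \eqref{apriori}, $\|u\|_{H^1_x}$ is bounded on $[t_0,T)$. The function
\[
 Y(t):=2+\|u_0\|_{H^k_x}+\int_{t_0}^t\big\|(|u|^2+V)u\big\|_{H^k_x}\,ds
\]
is at least $2+\|u(t)\|_{H^k_x}$. By \eqref{moser} and \eqref{BG}, on $[t_0,T)$,
\[
 Y'\leq C\left(1+\|u\|_{L^\infty}^2\right)\|u\|_{H^k_x}\leq C\,Y\log Y .
\]
Thus $\log\log Y$ is bounded above on $[t_0,T)$, a contradiction. So $T=+\infty$.

By uniqueness, $u$ does not depend on $k$, hence $u\in\mathcal C([t_0,+\infty);\Sc)$. The equation shows that $u\in\mathcal C^j([t_0,+\infty);\Sc)$ implies $u\in\mathcal C^{j+1}([t_0,+\infty);\Sc)$, which completes the proof.
\end{proof}

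\section{Proof of Theorems \ref{main} and \ref{explicit}}

From now on $t\geq t_0=e$ and $V$ is given by \eqref{V}. Put
\[
 a(t):=\frac1{t\sqrt{\log t}},\qquad R(t):=\log t\geq1,\qquad\phi(y):=y_1e^{-|y|^2}.
\]
Then $\int_e^ta=2\sqrt{\log t}-2$, and
\begin{equation}\label{gradV}
 V=a\sin(2t)\,R\,\phi(x/R),\qquad\nabla V=a\sin(2t)\,(\nabla\phi)(x/R).
\end{equation}
The gradient $\nabla\phi(y)=e^{-|y|^2}(e_1-2y_1y)$ is bounded and satisfies
\begin{equation}\label{flat}
 |\nabla\phi(y)-e_1|\leq3|y|^2 .
\end{equation}

\subsection{\textit{Decay of the potential}}

Let $\Lambda:=y\cdot\nabla$. For $\psi\in\Sc$ we have $\partial_t[\psi(x/R)]=-(t\log t)^{-1}(\Lambda\psi)(x/R)$. The function $(t\log t)^{-1}$ and all its derivatives are bounded, while $aR\sin2t$ and all its derivatives are $O(t^{-1}\sqrt{\log t})$. Hence $V\in\mathcal C^\infty([t_0,+\infty);\Sc)$, and
\[
 \partial_t^kV=\sum_{j=0}^kc_{j,k}(t)\,(\Lambda^j\phi)(x/R),\qquad|c_{j,k}(t)|\leq C_k\frac{\sqrt{\log t}}t .
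\]
For $r\in\N$, scaling in \eqref{equiv} gives $\|\psi(\cdot/R)\|_{H^r_x}\leq C_{\psi,r}R^{r+1}$. Therefore
\[
 \|\partial_t^kV(t)\|_{H^r_x}\leq C_{k,r}\frac{(\log t)^{r+3/2}}t\longrightarrow0 .
\]
This proves \eqref{decay} for integer $r$, and so for all $r\geq0$.

\subsection{\textit{Upper bound}}

Fix a nonzero $u_0\in\Sc$ and let $u$ be the solution given by Proposition \ref{global}. It is smooth in $(t,x)$, and $m=\|u_0\|_{L^2}>0$. Constants may now depend on $u_0$, but never on $t$.

By \eqref{gradV} we have $\|\nabla V\|_{L^\infty}\leq Ca$, so \eqref{apriori} gives
\begin{equation}\label{upper}
 \|u(t)\|_{H^1_x}^2\leq E(t)\leq C\log t .
\end{equation}

\subsection{\textit{Lower bound}}

By \eqref{gradV}, \eqref{flat} and \eqref{upper},
\[
 \left|\int(\partial_1V)|u|^2-m^2a\sin2t\right|\leq\frac{3a}{R^2}\|xu\|_{L^2}^2\leq\frac C{t(\log t)^{3/2}} .
\]
We insert this in \eqref{dz} and use $-ie^{2it}\sin2t=\frac12(1-e^{4it})$. This gives
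\[
 \frac d{dt}\left(e^{2it}z\right)=\frac{m^2}2\,a(t)-\frac{m^2}2\,a(t)e^{4it}+O\left(\frac1{t(\log t)^{3/2}}\right).
\]
The last term is integrable on $[e,+\infty)$. The second term has a bounded primitive: since $a$ is positive and decreasing, an integration by parts gives $\big|\int_e^ta(s)e^{4is}ds\big|\leq a(e)/2$. Therefore
\begin{equation}\label{z}
 e^{2it}z(t)=m^2\sqrt{\log t}+O(1),
\end{equation}
and \eqref{sandwich} yields
\begin{equation}\label{lower}
 \|u(t)\|_{H^1_x}\geq m\sqrt{\log t}-C .
\end{equation}
The bounds \eqref{upper} and \eqref{lower} give \eqref{growth}. Theorem \ref{main} is proved.\qed

\subsection{\textit{Exact growth rate}}

To obtain \eqref{sharp}, we feed \eqref{z} back into the energy identity. Since $\nabla\phi$ is bounded, \eqref{flat} implies $|\nabla\phi(y)-e_1|\leq C|y|$. So \eqref{dE} and \eqref{gradV} give
\[
 E'=-2a\sin(2t)\im z+O\left(\frac aR\,\|xu\|_{L^2}\|\nabla u\|_{L^2}\right).
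\]
By \eqref{upper} the error is $O(a)$, and by \eqref{z} we have $\im z=-m^2\sqrt{\log t}\,\sin2t+O(1)$. Hence
\[
 E'=m^2\,\frac{1-\cos4t}t+O(a),\qquad\text{and so}\qquad E(t)=m^2\log t+O\big(\sqrt{\log t}\big).
\]
It follows that $\|u(t)\|_{H^1_x}\leq\sqrt{E(t)}\leq m\sqrt{\log t}+C$. Together with \eqref{lower}, this proves Theorem \ref{explicit}.\qed

\end{document}
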